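\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\ol}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\an}{\mathrm{an}}

\title{Monodromy of Bethe vectors for $\fsl_2$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The joint eigenlines of the $\fsl_2$ Gaudin Hamiltonians form a finite covering
of the moduli space of real stable rational curves. Rybnikov proved that its
monodromy is the action of the cactus group on a tensor product of crystals, as
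conjectured by Etingof. We prove this theorem, including the existence of the
covering, by linear algebra and the Clebsch--Gordan rule. Simplicity of the
spectrum follows from a single commutator. Eigenlines are then matched with
crystal elements by attaching to both an integer function on intervals and
checking that the two functions obey the same recurrence.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gaudin Hamiltonians.}
Let $e,f,h$ be the standard basis of $\fsl_2$ and $V_m$ the irreducible module
of highest weight $m$. Fix $n\ge2$ and $\lambda_1,\dots,\lambda_n\in\BZ_{\ge0}$,
and put $\BV=V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. We write
$e_i,f_i,h_i$ for the operators acting in the $i$-th factor. For distinct
numbers $z_1,\dots,z_n$ the Gaudin Hamiltonians \cite{G} are
\[
H_i(z)=\sum_{j\ne i}\frac{\Omega_{ij}}{z_i-z_j},\qquad
\Omega_{ij}=e_if_j+f_ie_j+\tfrac12h_ih_j .
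\]
They commute with each other and with the diagonal $\fsl_2$, so they act on
$\BV^{\sing}=\ker(e_1+\dots+e_n)$. Their joint eigenlines in $\BV^{\sing}$ will
be called \emph{Bethe lines}. These do not depend on the affine coordinate in
which the points $z_i$ are written.

\subsection{Etingof's conjecture.}
The Bethe lines for real $z$ extend to a covering of the Deligne--Mumford space
$X=\ol{M_{0,n+1}}(\BR)$. The fundamental group of $X$ is the pure cactus group
$PJ_n$. The same group acts, through the commutor of Henriques and Kamnitzer
\cite{HK}, on the highest elements of the crystal
$\CB_{\lambda_1}\otimes\dots\otimes\CB_{\lambda_n}$. Etingof conjectured that the
two actions are isomorphic, for every semisimple Lie algebra. The main theorem of
Rybnikov's paper \cite[Theorem~6.1]{R1} settles the case of $\fsl_2$ in a sharper
form: it gives a bijection over each chamber of $X$, and these bijections respect
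the full cactus group $J_n$. Our aim is a short self-contained proof of that
theorem, which appears below as Theorem~\ref{thm-main}.

\subsection{Known proofs.}
There are two proofs in \cite{R1}. Both obtain the covering from the cyclicity
theorem of Mukhin, Tarasov and Varchenko \cite{MTV} and from a description of the
closure of the family of Gaudin subalgebras. The first then combines the
Drinfeld--Kohno theorem, Varchenko's asymptotic solutions of the KZ equation
\cite{V}, and the description of the commutor by the unitarized $R$-matrix
\cite{KT}. The second \cite[\S7]{R1}, which is the shortest earlier proof we
know, computes the transport for $n=3$ and invokes the equivalence between the
coboundary categories of crystals and of hives \cite{HK2}. Later White \cite{W}
treated type $A$, using Speyer's covering by Schubert intersections \cite{Sp},
and Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW} proved the conjecture
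in general, using shift of argument algebras. We do not address higher rank.

\subsection{The present proof.}
None of the theorems just listed is used. We assume only the Clebsch--Gordan
rule, the definition of the cactus group action on crystals, and the standard
description of $X$. There are two steps.

First, the operator $P=\sum z_ie_i$ satisfies $[H_i,P]=\frac12[C,e_i]$, where $C$
is the diagonal Casimir. It follows in a few lines that a power of $P$ embeds
each joint eigenspace into the top weight line of $\BV$. So the spectrum is
simple, and the covering exists by a compactness argument.

Second, both a Bethe line over a chamber and a crystal element assign a highest
weight $\mu(I)$ to every interval $I$ of tensor factors. In both cases any three
consecutive intervals $I,J,K$ satisfy the tropical Ptolemy relation
\begin{equation}\label{ptolemy}
\mu(I\cup J)+\mu(J\cup K)=\max\{\mu(I)+\mu(K),\ \mu(J)+\mu(I\cup J\cup K)\}.
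\end{equation}
This recovers $\mu$ from its values on initial intervals, and so identifies the
two sets. Equivariance follows without computing either action, because both
preserve enough values of $\mu$.

Several ideas come from earlier work. The commutator identity says that $H_i+e_i$
commutes with $\frac12C+P$. The use of such a nilpotent deformation to prove
cyclicity is due to Feigin, Frenkel and Rybnikov \cite{FFR} and, for singular
vectors, to Rybnikov \cite{R2}. We have not seen elsewhere the closed formula
\eqref{power}, which replaces their filtration arguments here. The limit
Hamiltonians are those of \cite{AFV} and \cite[\S3]{R1}. The argument with
ordered eigenvalues in Lemma~\ref{lem-gaudin} is from \cite[\S7]{R1}.
Relation~\eqref{ptolemy} is the rank one case of the octahedron recurrence of
\cite{HK2}; we check it directly on crystals, so no equivalence of categories is
needed. For a related model of the crystal action by arc diagrams, see \cite{B}.

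\subsection{Plan of the paper.}
Section~\ref{sect-space} fixes notation for $X$ and $J_n$.
Section~\ref{sect-bethe} constructs the covering and proves \eqref{ptolemy} for
Bethe lines, and Section~\ref{sect-crystals} proves it for crystals. The theorem
is deduced in Section~\ref{sect-main}. In Section~\ref{sect-discussion} we check
that our bijections are the ones defined in \cite{R1} through the KZ equation.

\section{The real moduli space}\label{sect-space}

The facts in this section are standard; see \cite{Kap,D,DJS}.

\subsection{Points and limits.}
We place the last marked point at $\infty$. The dense open subset
$X^\circ\subset X$ consists of tuples $(z_1,\dots,z_n)$ of distinct real numbers,
modulo affine changes of coordinate.

A \emph{tree} is a family $T$ of nonempty subsets of $[n]=\{1,\dots,n\}$ which
contains $[n]$ and all singletons, and in which any two members are nested or
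disjoint. A member $I$ with $|I|\ge2$ is an \emph{inner vertex}. It is the
disjoint union of its \emph{children}, the maximal members strictly inside it. A
point $x\in X$ is a tree together with, for each inner vertex, a configuration of
distinct real numbers $w_A$ indexed by its children $A$, modulo affine changes of
coordinate. A \emph{binary} tree $T$, in which every inner vertex has two
children, thus defines a single point $x_T$.

Suppose that $z\in X^\circ$ tends to $x$, and let $I$ be an inner vertex of the
tree of $x$. Since cross-ratios are continuous on $X$, in a suitable affine
coordinate (depending on $z$ and $I$) we have
\begin{equation}\label{limit}
z_i\to w_A\ \text{ if $i$ lies in the child $A$ of $I$},\qquad
|z_j|\to\infty\ \text{ if }j\notin I.
\end{equation}

\subsection{Chambers.}
Let $\sigma=(\sigma_1,\dots,\sigma_n)$ be an ordering of $[n]$. Its
\emph{intervals} are the sets $[p,q]_\sigma=\{\sigma_p,\dots,\sigma_q\}$ with
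$p\le q$, and its \emph{chamber} is
$D_\sigma=\{z_{\sigma_1}<\dots<z_{\sigma_n}\}\subset X^\circ$. The closure
$\ol{D_\sigma}$ consists of the points whose tree is made of intervals and whose
configurations are monotone. It is homeomorphic to a convex polytope, the
associahedron. For an interval $I$, the points of $\ol{D_\sigma}$ whose tree
contains $I$ form a face $F_I$, which is the whole polytope if $|I|$ is $1$ or
$n$. In particular $\ol{D_\sigma}$ is contractible and $F_I$ is connected. We
denote by $T_\sigma$ the binary tree with inner vertices $[1,k]_\sigma$,
$2\le k\le n$.

\subsection{The group $J_n$.}\label{ss-cactus}
The cactus group is generated by involutions $s_{p,q}$, $1\le p<q\le n$. Those
with disjoint segments commute, and
$s_{p,q}s_{k,l}s_{p,q}=s_{p+q-l,\,p+q-k}$ for $p\le k<l\le q$. In particular
$s_{p,q}=s_{1,q}s_{1,q-p+1}s_{1,q}$, so the elements $s_{1,q}$ generate $J_n$.
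The group acts on orderings, with $s_{p,q}$ reversing the entries in positions
$p,\dots,q$. The kernel of this action is $PJ_n$.

The closed chambers of $\sigma$ and $s_{p,q}\sigma$ share the face
$F_{[p,q]_\sigma}$. The generator $s_{p,q}$ is represented by a path that runs in
the first closed chamber to any point of this face and continues in the second.
By concatenation, each $g\in J_n$ gives a homotopy class of paths from $D_\sigma$
to $D_{g\sigma}$, and this identifies $PJ_n$ with $\pi_1(X)$.

\section{Bethe lines}\label{sect-bethe}

\subsection{Notation.}
The Casimir element $ef+fe+\frac12h^2$ acts on $V_m$ by $\chi(m)=m(m+2)/2$, which
is strictly increasing for $m\ge0$. Let $C_I$ be its diagonal action on the
factors indexed by $I\subset[n]$, and let $C=C_{[n]}$. For disjoint $A,B$ put
\[
\Omega_{A,B}=\sum_{i\in A,\,j\in B}\Omega_{ij}=\tfrac12(C_{A\cup B}-C_A-C_B).
\]
Directly from the definition,
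\begin{equation}\label{sums}
\sum_iH_i=0,\qquad
\sum_iz_iH_i=\sum_{i<j}\Omega_{ij}=\tfrac12\Big(C-\sum_i\chi(\lambda_i)\Big).
\end{equation}
We give $\BV$ the positive definite Hermitian form for which $e_i^*=f_i$ and
$h_i^*=h_i$. Then all $\Omega_{ij}$ are self-adjoint. The Clebsch--Gordan rule
says that $V_a\otimes V_b$ is the sum of the $V_m$, each taken once, for $m$ in
\[
\langle a,b\rangle=\{|a-b|,\ |a-b|+2,\ \dots,\ a+b\}.
\]
Let $\BV^{\sing}_\nu=\Hom_{\fsl_2}(V_\nu,\BV)$ be the part of $\BV^{\sing}$ of
weight $\nu\ge0$.

\begin{prop}\label{prop-simple}
For distinct real $z_1,\dots,z_n$, the operators $H_i(z)$ are diagonalizable with
simple joint spectrum on $\BV^{\sing}$.
\end{prop}

\begin{proof}
Commuting self-adjoint operators are simultaneously diagonalizable. By
\eqref{sums}, each joint eigenspace $E$ lies in a single $\BV_\nu^{\sing}$. We
show that $\dim E=1$.

Put $P=\sum_jz_je_j$. Since $\Omega_{ij}$ commutes with $e_i+e_j$,
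\[
[H_i,P]=\sum_{j\ne i}\frac{[\Omega_{ij},\,z_ie_i+z_je_j]}{z_i-z_j}
=\sum_{j\ne i}[\Omega_{ij},e_i]=\tfrac12[C,e_i].
\]
The operators $e_1,\dots,e_n$ commute with each other, so they and $P$ map
$\BV^{\sing}_m$ to $\BV^{\sing}_{m+2}$. As $\chi(m+2)-\chi(m)=2(m+2)$, we get
$[H_i,P]=(m+2)e_i$ on $\BV_m^{\sing}$. Hence for $0\ne v\in E$, with
$H_iv=\eta_iv$, and for $k\ge1$,
\begin{equation}\label{power}
(H_i-\eta_i)P^kv=\sum_{r=0}^{k-1}P^{k-1-r}[H_i,P]P^rv
=k(\nu+k+1)\,e_iP^{k-1}v .
\end{equation}
Take the least $k$ with $P^kv=0$. By \eqref{power}, the nonzero vector $P^{k-1}v$
is killed by every $e_i$. So it lies on the line spanned by the product of the
highest vectors, which has weight $\Lambda=\sum\lambda_i$. Thus
$P^{(\Lambda-\nu)/2}$ maps $E$ injectively into this line.
\end{proof}

\subsection{Boundary points.}
Let $x\in X$ have tree $T$ and configurations $(w_A)$. For a child $A$ of an
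inner vertex $I$, put
\[
H_A(x)=\sum_{B}\frac{\Omega_{A,B}}{w_A-w_B},
\]
where $B$ runs over the other children of $I$. Up to a factor, this does not
depend on the affine coordinate. For $x\in X^\circ$ these operators are the
$H_i$.

\begin{prop}\label{prop-cover}
\begin{enumerate}
\item The $H_A(x)$ are simultaneously diagonalizable with simple joint spectrum
on $\BV^{\sing}$. Each joint eigenline is an eigenline of $C_I$ for all $I\in T$.
\item The sets $B(x)$ of these eigenlines form an unbranched covering of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Decomposing the tensor product along $T$ gives
\begin{equation}\label{decomp}
\BV^{\sing}=\bigoplus_\mu\ \bigotimes_{I\text{ inner}}
\Hom_{\fsl_2}\Big(V_{\mu(I)},\bigotimes_{A\text{ child of }I}V_{\mu(A)}\Big),
\end{equation}
where $\mu$ runs over the functions $T\to\BZ_{\ge0}$ with $\mu(\{i\})=\lambda_i$.
On the summand $\mu$, the operator $C_I$ is the scalar $\chi(\mu(I))$. The
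operators $H_A(x)$ for the children of $I$ act only in the factor $I$, as the
Gaudin Hamiltonians with parameters $w_A$. By Proposition~\ref{prop-simple}, the
joint spectrum is simple on each summand. As in \eqref{sums}, we have
$\sum_Aw_AH_A(x)=\frac12(C_I-\sum_AC_A)$, with $A$ running over the children of
$I$. By induction on $|I|$, every $C_I$ with $I\in T$ is a linear combination of
the $H_A(x)$ and the identity. The $C_I$ separate the summands, and (1) follows.

(2) Let $z\in X^\circ$ tend to $x$, and let $A$ be a child of $I$. In the
coordinate of \eqref{limit},
\[
\sum_{i\in A}H_i(z)=\sum_{i\in A,\ j\notin A}\frac{\Omega_{ij}}{z_i-z_j}
\ \longrightarrow\ H_A(x).
\]
Choose orthonormal bases of $\BV^{\sing}$ spanning the lines of $B(z)$. Any limit
point of these bases is an orthonormal joint eigenbasis of the $H_A(x)$, so by
(1) it spans the lines of $B(x)$. By compactness, $B(z)\to B(x)$ as unordered
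tuples of lines. Since $X^\circ$ is dense, a diagonal argument shows that
$x\mapsto B(x)$ is continuous on all of $X$. The lines in $B(x)$ are distinct and
their number is constant, so they form a covering.
\end{proof}

This covering is the closure of its part over $X^\circ$, so it is the covering
considered in \cite{R1}.

\subsection{Labels.}\label{ss-labels}
The covering is trivial over $\ol{D_\sigma}$. Let $B_\sigma$ be its set of sheets
there; evaluation at any $x\in\ol{D_\sigma}$ identifies $B_\sigma$ with $B(x)$.
Continuation along the paths of \ref{ss-cactus} gives maps
$g_{\an}\colon B_\sigma\to B_{g\sigma}$ for $g\in J_n$.

Let $\ell\in B_\sigma$ and let $I$ be an interval. For $x\in F_I$, the operator
$C_I$ acts on the line $\ell(x)$ by $\chi(m)$ for some $m\in\BZ_{\ge0}$. Since
$F_I$ is connected, $m$ does not depend on $x$. We call it the \emph{label} of
$I$ and denote it by $\mu_\ell(I)$.

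A function $\mu$ on a binary tree $T$ is \emph{admissible} if
$\mu(\{i\})=\lambda_i$ and $\mu(I)\in\langle\mu(A),\mu(B)\rangle$ whenever $I$
has children $A,B$.

\begin{lem}\label{lem-gaudin}
\begin{enumerate}
\item For a binary tree $T$ of intervals, $\ell\mapsto\mu_\ell|_T$ is a bijection
from $B_\sigma$ to the set of admissible functions on $T$.
\item Every $\mu_\ell$ satisfies \eqref{ptolemy}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) At the point $x_T$, the summand $\mu$ of \eqref{decomp} is a line if $\mu$ is
admissible and is zero otherwise.

(2) Let $a,b,c,d$ be the labels of $I$, $J$, $K$, $I\cup J\cup K$. Take the tree
consisting of these four sets, $[n]$ and the singletons. Put
$(w_I,w_J,w_K)=(0,t,1)$ and fix monotone configurations at the other inner
vertices. This defines a path $x(t)$ in $\ol{D_\sigma}$, $0\le t\le1$, with
$x(0)\in F_{I\cup J}$ and $x(1)\in F_{J\cup K}$. The line $\ell(x(t))$ is an
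eigenline of
\[
Q(t)=(1-t)\,\Omega_{I,J}-t\,\Omega_{J,K}.
\]
This holds for $0<t<1$ because $Q(t)=t(1-t)H_J(x(t))$, and at the ends by
continuity. Moreover, the line stays in the subspace where
$C_I,C_J,C_K,C_{I\cup J\cup K}$ act by $\chi(a),\chi(b),\chi(c),\chi(d)$. With
respect to $\Omega_{I,J}$ and $\Omega_{J,K}$, that subspace is a sum of copies of
\[
M=\Hom_{\fsl_2}(V_d,V_a\otimes V_b\otimes V_c).
\]

The self-adjoint operator $Q(t)$ has simple spectrum on $M$ for every
$t\in[0,1]$. For $0<t<1$ this is Proposition~\ref{prop-simple}, since
\eqref{sums} expresses $H_I$ and $H_K$ on $M$ through $H_J$ and scalars. At the
ends it is the Clebsch--Gordan rule: up to additive constants, the eigenvalues
are
\[
\tfrac12\chi(m),\ \ m\in\langle a,b\rangle\cap\langle c,d\rangle\quad(t=0),
\qquad
-\tfrac12\chi(m),\ \ m\in\langle b,c\rangle\cap\langle a,d\rangle\quad(t=1).
\]
Therefore the number $k$ of eigenvalues of $Q(t)|_M$ below the eigenvalue on
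$\ell(x(t))$ does not depend on $t$. Reading it off at both ends, we find
\[
\mu_\ell(I\cup J)=\max(|a-b|,|c-d|)+2k,\qquad
\mu_\ell(J\cup K)=\min(b+c,a+d)-2k.
\]
Here the maximum is $\frac12(|a-b+c-d|+|a-b-c+d|)$ and the minimum is
$\frac12(a+b+c+d-|a-b-c+d|)$. Their sum is $\max(a+c,b+d)$.
\end{proof}

\section{Crystals and the commutor}\label{sect-crystals}

\subsection{Tensor products.}
The crystal $\CB_a$ is the set $\{0,1,\dots,a\}$. The element $y$ has weight
$a-2y$, and $\tilde e$, $\tilde f$ send it to $y-1$, $y+1$ when these lie in the
set. We only consider finite disjoint unions of such strings. Let
$\varepsilon(y)$ and $\varphi(y)$ be the number of times $\tilde e$ and
$\tilde f$ can be applied to $y$. An element is \emph{highest} if
$\varepsilon(y)=0$. The tensor product, which is associative, is given by
\[
\tilde e(y_1\otimes y_2)=
\begin{cases}
\tilde ey_1\otimes y_2&\text{if }\varphi(y_1)\ge\varepsilon(y_2),\\
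y_1\otimes\tilde ey_2&\text{otherwise,}
\end{cases}
\]
with $\tilde f$ the partial inverse of $\tilde e$. Repeated application of
$\tilde e$ takes $y_1\otimes y_2\in\CB_a\otimes\CB_b$ to the highest element
$0\otimes\min(a-y_1,y_2)$. So the component of $y_1\otimes y_2$ has highest
weight
\begin{equation}\label{two}
a+b-2\min(a-y_1,\,y_2),
\end{equation}
and $\CB_a\otimes\CB_b$ consists of one copy of $\CB_m$ for each
$m\in\langle a,b\rangle$.

\subsection{Labels.}\label{ss-crystal-labels}
Let $y$ be an element of
$\CB_{\lambda_{\sigma_1}}\otimes\dots\otimes\CB_{\lambda_{\sigma_n}}$ and let $I$
be an interval of $\sigma$. Denote by $y_I$ the product of the factors of $y$
indexed by $I$, and by $\mu_y(I)$ the highest weight of the component of $y_I$.
If $I\subset I'$ are intervals, then applying $\tilde e$ or $\tilde f$ to
$y_{I'}$ either leaves $y_I$ unchanged or applies the same operator to it. Hence
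$\mu_y(I)$ depends only on the component of $y_{I'}$.

We write $\CB_\sigma$ for the set of highest elements of this $n$-fold product.

\begin{lem}\label{lem-crystal}
\begin{enumerate}
\item For a binary tree $T$ of intervals, $y\mapsto\mu_y|_T$ is a bijection from
$\CB_\sigma$ to the set of admissible functions on $T$.
\item Every $\mu_y$ satisfies \eqref{ptolemy}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply the decomposition of $\CB_a\otimes\CB_b$ at each inner vertex of $T$,
and note that every component has exactly one highest element.

(2) Let $a,b,c,d$ be the labels of $I$, $J$, $K$, $I\cup J\cup K$. Identify the
components of $y_I,y_J,y_K$ with $\CB_a,\CB_b,\CB_c$, so that $y_{I\cup J\cup K}$
becomes $y_1\otimes y_2\otimes y_3$. By \ref{ss-crystal-labels} we may assume
that this element is highest. Then $d=a+b+c-2(y_1+y_2+y_3)$. By the tensor
product rule $y_1\otimes y_2$ is highest as well, so $y_1=0$ and
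$\mu_y(I\cup J)=a+b-2y_2$. By \eqref{two},
$\mu_y(J\cup K)=b+c-2\min(b-y_2,y_3)$. The sum of the two labels is
\[
a+2b+c-2\min(b,\,y_2+y_3)=\max(a+c,\,b+d).\qedhere
\]
\end{proof}

\subsection{The action of $J_n$.}
The commutor is a family of crystal isomorphisms $Y\otimes Y'\to Y'\otimes Y$,
natural in $Y$ and $Y'$. For $\fsl_2$ there is only one such family, because
$\CB_a\otimes\CB_b$ is multiplicity free, so it does not matter which of the
constructions \cite{HK,KT} is used. The commutor defines bijections
$g\colon\CB_\sigma\to\CB_{g\sigma}$ for $g\in J_n$, compatible with products
\cite{HK}. The generator $s_{1,q}$ acts as a composition of steps $j=2,\dots,q$,
where step $j$ exchanges the block of the first $j-1$ factors with the $j$-th
factor by the commutor. Each member of $T_\sigma$ remains an interval throughout.

\begin{lem}\label{lem-commutor}
The map $s_{1,q}\colon\CB_\sigma\to\CB_{s_{1,q}\sigma}$ preserves the labels of
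all members of $T_\sigma$.
\end{lem}

\begin{proof}
Put $I_k=[1,k]_\sigma$ and consider step $j$. For $k\ge j$ it acts on $y_{I_k}$
by a crystal isomorphism, so it preserves the label of $I_k$. By naturality it
keeps $y_{I_{j-1}}$ in its component, so by \ref{ss-crystal-labels} it also
preserves the labels of the $I_k$ with $k<j$. The label of $\{i\}$ is always
$\lambda_i$.
\end{proof}

\section{Proof of the main theorem}\label{sect-main}

\begin{thm}\label{thm-main}
For each ordering $\sigma$ there is a unique bijection
$\beta_\sigma\colon B_\sigma\to\CB_\sigma$ that preserves the labels of all
intervals. For every $g\in J_n$ these bijections give a commutative square
\[
\begin{CD}
B_\sigma @>g_{\an}>> B_{g\sigma}\\
@V\beta_\sigma VV @VV\beta_{g\sigma}V\\
\CB_\sigma @>g>> \CB_{g\sigma}.
\end{CD}
\]
\end{thm}

\begin{proof}
By part (1) of Lemmas~\ref{lem-gaudin} and~\ref{lem-crystal}, exactly one
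bijection $\beta_\sigma$ preserves the labels on $T_\sigma$, that is, the labels
of $[p,q]_\sigma$ with $p=1$ or $p=q$. For $1<p<q$ take
\[
I=[1,p-1]_\sigma,\qquad J=[p,q-1]_\sigma,\qquad K=[q,q]_\sigma .
\]
Relation~\eqref{ptolemy}, which holds on both sides, expresses the label of
$[p,q]_\sigma$ through the label of $[p,q-1]_\sigma$ and labels on $T_\sigma$. By
induction on $q-p$, the map $\beta_\sigma$ preserves all labels.

It suffices to check the square for the generators $g=s_{1,q}$. The tree
$T=T_\sigma$ consists of intervals for both $\sigma$ and $g\sigma$, and the point
$x_T$ lies in the common face $F_{[1,q]_\sigma}$. We may therefore represent $g$
by a path through $x_T$. Then the sheets $\ell$ and $g_{\an}\ell$ agree at $x_T$,
so $g_{\an}$ preserves the labels on $T$. So does $g$, by
Lemma~\ref{lem-commutor}. Hence $\beta_{g\sigma}(g_{\an}\ell)$ and
$g(\beta_\sigma\ell)$ have the same labels on $T$, and they are equal by
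Lemma~\ref{lem-crystal}(1).
\end{proof}

\begin{cor}
For every $x\in X$, the set $B(x)$ with the monodromy action of $PJ_n$ is
isomorphic to the set of highest elements of
$\CB_{\lambda_1}\otimes\dots\otimes\CB_{\lambda_n}$ with the commutor action. The
isomorphism preserves weights.
\end{cor}

\begin{proof}
Transport $B(x)$ to the chamber of $\sigma=(1,\dots,n)$ and apply the theorem to
$g\in PJ_n$. The weight is the label of $[n]$.
\end{proof}

\section{Discussion}\label{sect-discussion}

\subsection{The bijection given by the KZ equation.}
In \cite[Theorem~6.1]{R1} the vertical arrows are maps $\ol{\pi_\sigma}$ defined
through quantum groups. We recall their definition and show that they are our
$\beta_\sigma$. This comparison is not needed for Theorem~\ref{thm-main}.

Fix a binary tree $T$ of intervals. Near $x_T$, the space of configurations
modulo translation has coordinates $u_I$, one for each inner vertex, with $u_I$
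measuring the size of the cluster $I$ relative to its parent (the absolute size
for $I=[n]$). Let $\ell\in B_\sigma$ and $0\ne v\in\ell(x_T)$. The KZ equation
$\kappa\,d\psi=\sum_iH_i\psi\,dz_i$ has an asymptotic solution $\psi_\ell$, equal
to a product of powers of the $u_I$ times a holomorphic function with value $v$
at $u=0$. The Drinfeld--Kohno isomorphism $\pi_\sigma$ maps solutions on
$D_\sigma$ to $V^q_{\lambda_{\sigma_1}}\otimes\dots\otimes
V^q_{\lambda_{\sigma_n}}$, where $q=\exp(\pi\sqrt{-1}/\kappa)$, and turns
monodromy into the action of $R$-matrices. By \cite{V}, a suitable multiple of
$\pi_\sigma(\psi_\ell)$ reduces at $q=\infty$ to an element of $\CB_\sigma$. This
element is $\ol{\pi_\sigma}(\ell)$.

\begin{prop}
We have $\ol{\pi_\sigma}=\beta_\sigma$. In particular, Theorem~\ref{thm-main} is
\cite[Theorem~6.1]{R1}.
\end{prop}

\begin{proof}
Let $I$ be an inner vertex of $T$, and put
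$\theta(m)=q^{\chi(m)-\sum_{i\in I}\chi(\lambda_i)}$. The residue of
$\sum_iH_i\,dz_i$ along $u_I=0$ is $\frac12(C_I-\sum_{i\in I}\chi(\lambda_i))$.
So a turn around $u_I=0$ multiplies $\psi_\ell$ by $\theta(\mu_\ell(I))$. As a
braid, this turn is the full twist of the strands in $I$. By the standard formula
for the square of the $R$-matrix, the full twist acts by $\theta(m)$ on the
$V^q_m$-isotypic part of the factors in $I$. For generic $\kappa$ these scalars
are distinct. Hence $\pi_\sigma(\psi_\ell)$ lies in the isotypic part with
$m=\mu_\ell(I)$.

A crystal base splits along isotypic parts, and the $V_m^q$-part gives the
components isomorphic to $\CB_m$ \cite{Kas}. Thus $\ol{\pi_\sigma}(\ell)$ has
label $\mu_\ell(I)$ for each $I\in T$. By Lemma~\ref{lem-crystal}(1) it equals
$\beta_\sigma(\ell)$.
\end{proof}

\end{document}
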